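\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\fin}{\hfill$\diamond$\bigskip}

\title{\large AN ELEMENTARY PROOF THAT AN ERROR YIELDS\\ A DIRICHLET FORM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\small
\noindent{\bf Abstract.} A theorem of Bouleau attaches a Dirichlet form with square field operator to an approximation $Y_n$ of a random variable $Y$, and characterizes its locality by fourth moments. We prove the whole theorem from Bernstein polynomials and weak compactness in a Hilbert space, using no result of Dirichlet form theory. Identities are extended from the test functions one variable at a time, which makes the continuity of contractions unnecessary. A folding argument replaces the functional calculus.

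\bigskip
\noindent{\it Contents

I. The symmetric bias operator and its form

II. Examples

\hspace{.5cm} 1. A complex algebra without conjugation

\hspace{.5cm} 2. A closable limit without square field operator

III. Concluding comments.}}

\bigskip\bigskip
\noindent{\Large\sf I. The symmetric bias operator and its form.}

\bigskip
Let $Y$ and $Y_n$, $n\in\mathbb{N}$, be random variables on one probability space, with values in a measurable space $(E,{\cal F})$. Write $\mathbb{P}_Y$ for the law of $Y$, $\E_Y$ for the integral against it, and $L^p=L^p(\mathbb{P}_Y)$. Fix numbers $\alpha_n>0$ and an algebra $\cD$ of bounded measurable real functions on $E$, which contains $1$ and is dense in $L^2$. (Complex algebras are treated in remark 1.) Put
$$\Delta_n\varphi=\varphi(Y_n)-\varphi(Y),\qquad \mu_n\varphi=\tfrac12\big(\varphi(Y_n)+\varphi(Y)\big).$$
The only assumption, under the name it has in [2], is
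$$
(\mbox{H}3)\qquad\left\{\begin{array}{l}
\mbox{to each }\varphi\in\cD\mbox{ corresponds }\At[\varphi]\in L^2\mbox{ such that}\\[2pt]
\lim_n\alpha_n\E[\Delta_n\varphi\,\Delta_n\chi]=-2\,\E_Y[\At[\varphi]\chi]\quad\mbox{for all }\chi\in\cD.
\end{array}\right.
$$
The operator $\At$ is the {\it symmetric bias operator}.

Our terminology is that of Bouleau and Hirsch [4]. Let $(\cE,\D)$ be a closed, densely defined, positive symmetric form on $L^2$. We write $\cE[u]=\cE[u,u]$, give $\D$ the Hilbert norm $(\|u\|_2^2+\cE[u])^{1/2}$, and set $\D_b=\D\cap L^\infty$. The form is {\it Dirichlet} if, for $u\in\D$, the function $v=(u\vee0)\wedge1$ lies in $\D$ and $\cE[v]\le\cE[u]$. A {\it square field operator} is a continuous symmetric bilinear map $\Gamma:\D\times\D\to L^1$ with $\Gamma[u]=\Gamma[u,u]\ge0$ and
\begin{equation}\label{cdc}
\cE[uw,v]+\cE[vw,u]-\cE[uv,w]=\E_Y[\Gamma[u,v]\,w]\qquad\forall u,v,w\in\D_b.
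\end{equation}
The form is {\it local} if $\cE[u,v]=0$ whenever $u,v\in\D$ and $(u+c)v=0$ for some constant $c$ (see also remark 2).

\bigskip
\noindent{\bf Theorem 1} (Bouleau [2]){\bf .} {\it Assume} (H3). {\it Then

a) $\cE[\varphi,\chi]=\lim_n\frac{\alpha_n}{2}\E[\Delta_n\varphi\,\Delta_n\chi]$ is a positive bilinear form on $\cD$, closable in $L^2$. Let $(\cE,\D)$ be its closure.

b) This closure is a Dirichlet form.

c) It has a square field operator $\Gamma$, and for $\varphi,\chi\in\cD$
$$\Gamma[\varphi]=\At[\varphi^2]-2\varphi\At[\varphi],\qquad
\E_Y[\Gamma[\varphi]\chi]=\lim_n\alpha_n\E[(\Delta_n\varphi)^2\mu_n\chi].$$

d) It is local if and only if $\lim_n\alpha_n\E[(\Delta_n\varphi)^4]=0$ for every $\varphi\in\cD$.}

\bigskip
\noindent{\bf Demonstration.} a) The form is symmetric and positive, and $\cE[1]=0$. Since $\cE[\varphi,\chi]=-\E_Y[\At[\varphi]\chi]$, it depends only on the class of $\chi$ in $L^2$, and by symmetry only on that of $\varphi$. If $(\varphi_k)$ is $\cE$-Cauchy and tends to $0$ in $L^2$, let $l\to\infty$ and then $k\to\infty$ in
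$$\cE[\varphi_k]\le\cE[\varphi_k]^{1/2}\cE[\varphi_k-\varphi_l]^{1/2}-\E_Y[\At[\varphi_k]\varphi_l].$$
This gives $\cE[\varphi_k]\to0$, which is closability.

\medskip
b) We use two elementary facts, here and in the rest of the proof.

\medskip
(W) {\it If $u_k\in\D$, $u_k\to u$ in $L^2$ and $\sup_k\cE[u_k]<\infty$, then $u\in\D$, $u_k\to u$ weakly in $\D$, and $\cE[u]\le\liminf_k\cE[u_k]$.}

\medskip
\noindent Indeed, the sequence is bounded in the Hilbert space $\D$, any weak cluster point must be $u$, and the norm is weakly lower semicontinuous.

\medskip
(P) {\it Let $T:\R\to\R$ be $L$-Lipschitz and let $\varphi_k\in\cD$ tend to $u$ in $L^2$. There are $\psi_k\in\cD$, with all their values in $T(\R)$, such that $\psi_k\to T(u)$ in $L^2$ and $|\Delta_n\psi_k|\le L|\Delta_n\varphi_k|$ for all $n$.}

\medskip
\noindent Indeed, the Bernstein polynomial of $T$ on $[0,1]$ is $p(t)=\E[T(S_t/N)]$, where $S_t$ counts how many of $N$ independent uniform variables fall in $[0,t]$. On $[0,1]$ it takes its values in the interval $T(\R)$, it is $L$-Lipschitz because $\E|S_t-S_s|=N|t-s|$, and $|p-T|\le L/\sqrt N$. After an affine change of variable, we get such a polynomial $p_k$ on an interval containing $\varphi_k(E)$, with $|p_k-T|\le1/k$ there. Take $\psi_k=p_k(\varphi_k)$.

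\medskip
Now let $u\in\D$ and choose $\varphi_k\in\cD$ tending to $u$ in $\D$. In (P) we have $\cE[\psi_k]\le L^2\cE[\varphi_k]$, so (W) gives
\begin{equation}\label{lip}
T(u)\in\D,\qquad\cE[T(u)]\le L^2\,\cE[u].
\end{equation}
In particular the form is Dirichlet.

\medskip
c) By (\ref{lip}) with $T(t)=t^2\wedge\|u\|_\infty^2$ we have $\cE[u^2]\le4\|u\|_\infty^2\cE[u]$ on $\D_b$. As $4uv=(u+v)^2-(u-v)^2$, the space $\D_b$ is an algebra, and $\cE[uv]$ stays bounded when $u$ and $v$ stay bounded in $\D$ and in $L^\infty$. This yields the following extension rule.

\medskip
(M) {\it Consider an identity in finitely many variables from $\D_b$. Suppose that, as a function of any one variable $u$, each of its terms has the form $\ell(uv)$, with $v\in\D_b$ and $\ell$ a continuous linear functional on $\D$, or the form $\E_Y[u\rho]$, with $\rho\in L^1$. If the identity holds on $\cD$, it holds on $\D_b$.}

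\medskip
\noindent Indeed, for $u\in\D_b$, apply (P) as in b), with $T$ the truncation at $\pm\|u\|_\infty$. We get $\psi_k\in\cD$, bounded in $\D$ and in $L^\infty$, which tend to $u$ in $L^2$ and, along a subsequence, almost everywhere. Then $\ell(\psi_kv)\to\ell(uv)$ by (W), and $\E_Y[\psi_k\rho]\to\E_Y[u\rho]$ by dominated convergence. So the variables can be moved from $\cD$ to $\D_b$ one after another.

\medskip
For $\varphi,\chi\in\cD$ define $\Gamma[\varphi,\chi]=\At[\varphi\chi]-\varphi\At[\chi]-\chi\At[\varphi]\in L^2$. For $\psi\in\cD$,
\begin{equation}\label{three}
\begin{aligned}
\E_Y[\Gamma[\varphi,\chi]\psi]&=\cE[\varphi\psi,\chi]+\cE[\chi\psi,\varphi]-\cE[\varphi\chi,\psi]\\
&=\lim_n\alpha_n\E[\Delta_n\varphi\,\Delta_n\chi\,\mu_n\psi],
\end{aligned}
\end{equation}
first by (H3) and then by the rule $\Delta_n(\varphi\psi)=\mu_n\varphi\,\Delta_n\psi+\mu_n\psi\,\Delta_n\varphi$. Thus $\E_Y[\Gamma[\varphi]\psi]\ge0$ when $\psi\ge0$ everywhere. By (P) with $T(t)=t^+$, such $\psi$ approximate every nonnegative element of $L^2$, so $\Gamma[\varphi]\ge0$. Applying this to $\varphi\pm\chi$, and then (\ref{three}) with $\psi=1$, we obtain
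$$\E_Y\big|\Gamma[\varphi,\chi]\big|\le\tfrac12\E_Y\big[\Gamma[\varphi]+\Gamma[\chi]\big]=\cE[\varphi]+\cE[\chi].$$
Hence $\Gamma$ extends to a continuous positive symmetric bilinear map $\D\times\D\to L^1$. By (\ref{three}), identity (\ref{cdc}) holds on $\cD$, and by (M) it holds on $\D_b$. The two formulae of c) are the definition of $\Gamma$ and (\ref{three}).

\medskip
d) Consider on $\D_b$ the symmetric four-linear form
\begin{align*}
Q(f,g,h,w)={}&\cE[fgh,w]+\cE[fgw,h]+\cE[fhw,g]+\cE[ghw,f]\\
&-\cE[fg,hw]-\cE[fh,gw]-\cE[fw,gh].
\end{align*}
Since $4(y^3-x^3)(y-x)-3(y^2-x^2)^2=(y-x)^4$, for $\varphi\in\cD$ we have
$$q(\varphi):=Q(\varphi,\varphi,\varphi,\varphi)=\lim_n\frac{\alpha_n}{2}\E[(\Delta_n\varphi)^4]\ge0.$$

{\it Suppose $q=0$ on $\cD$.} Then $Q=0$ on $\cD$ by polarization, and on $\D_b$ by (M). If $f,w\in\D_b$ and $fw=0$, only one term of $Q(f,f,f,w)$ survives, and so
\begin{equation}\label{cube}
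\cE[f^3,w]=0.
\end{equation}
It remains to take cube roots. The functions
$$r_k(t)={\rm sign}(t)\,\min\big(k|t|,\,|t|^{1/3},\,k\big)$$
are bounded and Lipschitz. Their cubes are $3$-Lipschitz, are dominated by $|t|$, and tend to $t$. By (\ref{lip}) and (W), $r_k(u)^3\to u$ weakly in $\D$ for every $u\in\D$. If $u,v\in\D$ and $uv=0$, then (\ref{cube}) gives $\cE[r_k(u)^3,r_l(v)^3]=0$. Letting $k\to\infty$ and then $l\to\infty$, we find $\cE[u,v]=0$. As $\cE[1]=0$, the form is local.

\smallskip
{\it Suppose the form is local.} Then $\cE[u^+,u^-]=0$, that is $\cE[|u|]=\cE[u]$, for $u\in\D$. Let $\varphi\in\cD$. To prove $q(\varphi)=0$ we may assume $0\le\varphi\le1$. Fold the unit interval $j$ times:
$$T_0(t)=(t\vee0)\wedge1,\qquad T_j=|T_{j-1}-2^{-j}|.$$
The map $T_j$ is $1$-Lipschitz with values in $[0,2^{-j}]$. No fold changes the energy, so $\cE[T_j(\varphi)]=\cE[\varphi]$. Fix $j$ and apply (P) to $T_j$ and the constant sequence $\varphi$. The numbers $a=(\Delta_n\varphi)^2$ and $b=(\Delta_n\psi_k)^2$ satisfy $b\le a\le1$ and $b\le4^{-j}$, so that
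$$a^2=ab+a(a-b)\le4^{-j}a+(a-b).$$
Multiplying by $\alpha_n/2$, taking expectations and letting $n\to\infty$ gives
$$q(\varphi)\le4^{-j}\cE[\varphi]+\cE[\varphi]-\cE[\psi_k].$$
By (W), $\liminf_k\cE[\psi_k]\ge\cE[T_j(\varphi)]=\cE[\varphi]$. Hence $q(\varphi)\le4^{-j}\cE[\varphi]$ for every $j$, and $q(\varphi)=0$.\fin

\noindent{\bf Comment.} The proof in [2] is the only earlier one we know; the later account [3] refers back to it. It obtains b) from the variational description of the resolvent, and c) from a general criterion on the domain of the generator ([4], theorem I.4.2.2). For d) it calls on three further results: Ancona's theorem that contractions act continuously on $\D$ [1], the locality criteria of [4], \S I.5, and the functional calculus of [4], \S I.6. None of these is used above.

Several ingredients are borrowed. Part a) is Friedrichs' argument, as in [2]. The idea of composing elements of $\cD$ with contracting polynomials, and the expression of the fourth moment through $4\cE[\varphi^3,\varphi]-3\cE[\varphi^2]$, are also from [2]. Fact (W) is standard (cf.\ [7], lemma I.2.12), as are its use to obtain the Markov property (cf.\ [8], lemma 2.2) and the extension of $\Gamma$ by continuity (cf.\ [4], \S I.4). That Bernstein polynomials preserve Lipschitz constants is classical (cf.\ [6]). The relation $Q=0$ is a weak form of the usual Leibniz rule for $\Gamma$. The invariance of a local energy under folding is known (cf.\ [5], \S3.3), and Sasaya [9] uses the same triangular waves to recover energy measures. What we add is the way c) and d) are reached: rule (M), the cube roots in (\ref{cube}), and the bound on $q$ by folding.

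\bigskip
\noindent{\bf Remark 1.} In [2] the algebra may be complex, the forms being extended bilinearly. It must then be understood to be stable under conjugation, as the algebras of imaginary exponentials used there are; otherwise a) fails (example II.1). The real elements of $\cD$ form an algebra $\cD_0$, dense in the real space $L^2$, and $\cD=\cD_0+i\cD_0$. For $\varphi\in\cD_0$ the function $\At[\varphi]$ is real, since its integral against each $\chi\in\cD_0$ is real. So the theorem applies to $\cD_0$. The formulae of c) pass to $\cD$ by multilinearity in (\ref{three}). The condition in d) is the same for $\cD$ and $\cD_0$, because
$$|\Delta_n\varphi|^4\le2(\Delta_n{\rm Re}\,\varphi)^4+2(\Delta_n{\rm Im}\,\varphi)^4.$$

\noindent{\bf Remark 2.} Locality is also defined by the apparently weaker condition that $\cE[F(u),G(u)]=0$ for $u\in\D$ and $F,G\in{\cal C}^\infty_c(\R)$ with disjoint supports. Our proof covers this definition too. The second half of d) uses only $\cE[u^+,u^-]=0$. To derive this from the weaker condition, take $1$-Lipschitz functions $F_k\in{\cal C}^\infty_c(\R)$, supported in $]0,\infty[$ and tending pointwise to $t^+$. Then let $k\to\infty$ and $l\to\infty$ in turn in $\cE[F_k(u),F_l(-u)]=0$, using (\ref{lip}) and (W).

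\bigskip
\noindent{\bf Remark 3.} The operator $\At$ plays no part in b), in (M) or in d). These hold as soon as the limit in a) exists and defines a closable form on $L^2$.

\bigskip\bigskip
\noindent{\Large\sf II. Examples.}

\bigskip
Many approximations satisfying (H3) are worked out in [2]. The two examples below mark the limits of remarks 1 and 3.

\bigskip
\noindent{\bf II.1. A complex algebra without conjugation.} Let $E=[0,1]+i[0,1]$, let $Y$ be uniform on $[0,1]$, and take $Y_n=Y+i/n$ and $\alpha_n=n^2$. Let $\cD$ be spanned by the functions $e^{2i\pi pz}$, $p\in\mathbb{Z}$. Then $n\Delta_n\varphi\to i\varphi'(Y)$ uniformly, so (H3) holds with $\At[\varphi]=-\frac12\varphi''$. But $\cE[\cos2\pi z]=-\pi^2$, although $\cos2\pi Y$ is real.

\bigskip
\noindent{\bf II.2. A closable limit without square field operator.} Let $E=\R/\mathbb{Z}$ and $\cD={\cal C}^1(E)$, and let $\mathbb{P}_Y$ be purely atomic with a dense set of atoms. For $0\le j<n$ choose an atom $x_{nj}\in[\frac jn,\frac{j+1}n[$, of mass $m_{nj}$, and put $\alpha_n=n/\min_jm_{nj}$. Given $Y=x_{nj}$, let $Y_n=Y+\frac1n$ with probability $n/(\alpha_nm_{nj})$. In all other cases let $Y_n=Y$. Then
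$$\alpha_n\E[(\Delta_n\varphi)^2]=n\sum_j\big(\varphi(x_{nj}+\tfrac1n)-\varphi(x_{nj})\big)^2\longrightarrow\int_E\varphi'^2\,dx.$$
The limit is closable. Indeed, an $\cE$-Cauchy sequence tending to $0$ in $L^2$ is equicontinuous and tends to $0$ at the atoms, hence uniformly, so the limit of its derivatives in $L^2(dx)$ is $0$.

By remark 3 the closure is a local Dirichlet form. However, (\ref{cdc}) with $u=v=\varphi$ and $w\in\cD$ would give $\Gamma[\varphi]\,\mathbb{P}_Y=\varphi'^2dx$, which is impossible for nonconstant $\varphi$. So closability alone does not imply c), contrary to what is stated in remark 2 of the arXiv version of [2].

\bigskip\bigskip
\noindent{\Large\sf III. Concluding comments.}

\bigskip
The difficulty in theorem 1 is that $\cD$ is stable only under polynomials, whereas the conclusions concern all of $\D$. To carry a relation such as $4\cE[u^3,u]=3\cE[u^2]$ over to the closure directly, one needs strong convergence, because $u$ occurs in both arguments of $\cE$. The usual passage of locality from a core to the whole domain relies on Ancona's theorem for a similar reason (cf.\ [8], proposition 2.3, where the core is moreover stable under $u\mapsto|u|$). After polarization each variable occurs only once in each term, and weak convergence is enough.

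In the other direction, folding shows why the fourth moment measures locality. A local form assigns the same energy to $\varphi$ and to a contraction of $\varphi$ with arbitrarily small range. Large increments of $\varphi$ therefore contribute nothing in the limit, and on small increments the fourth power is negligible compared with the square.

\bigskip
\begin{center}{\small REFERENCES}\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

[1] {\sc Ancona, A.} ``Continuit\'e des contractions dans les espaces de Dirichlet'', {\it S\'eminaire de Th\'eorie du Potentiel de Paris, No.\ 2}, Lecture Notes in Math.\ 563, 1--26, Springer (1976).

[2] {\sc Bouleau, N.} ``When and how an error yields a Dirichlet form'', {\it J. Funct. Anal.} 240, 445--494 (2006); arXiv:math/0610389.

[3] {\sc Bouleau, N.} ``How to specify an approximate numerical result'', {\it RIMS K\^oky\^uroku Bessatsu} B6, 39--53 (2008); arXiv:1301.7249.

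[4] {\sc Bouleau, N., Hirsch, F.} {\it Dirichlet Forms and Analysis on Wiener Space}, De Gruyter (1991).

[5] {\sc Brigati, G., Hartarsky, I.} ``The normal contraction property for non-bilinear Dirichlet forms'', arXiv:2205.02928 (2022).

[6] {\sc Brown, B.M., Elliott, D., Paget, D.F.} ``Lipschitz constants for the Bernstein polynomials of a Lipschitz continuous function'', {\it J. Approx. Theory} 49, 196--199 (1987).

[7] {\sc Ma, Z.-M., R\"ockner, M.} {\it Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}, Springer (1992).

[8] {\sc Robinson, D.W.} ``On extensions of local Dirichlet forms'', arXiv:1602.01167 (2016).

[9] {\sc Sasaya, K.} ``Construction of $p$-energy measures associated with strongly local $p$-energy forms'', arXiv:2502.10369 (2025).

}
\end{document}
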